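\documentclass[10pt,leqno]{amsart}
\usepackage{natbib}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}
\hypersetup{colorlinks=true, linkcolor=black, citecolor=black, urlcolor=black}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\JS}{D_{JS}}

\begin{document}
\title{Causal Leverage Density: A Square-Root Law for Semantic Information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
I determine how thinly semantic information can be spread through a system. \citet{bartlett2024} proposed measuring such information by its causal leverage density (CLD), the Jensen--Shannon divergence between a system's ordinary and intervened futures per bit scrambled. He left open the variational problem of discovering which bits to scramble. Suppose that a register holds $n$ bits, that each initial state can lead to at most $m$ outcomes, and that scrambling the whole register produces a divergence $J$, hence a CLD of $J/n$. I prove that, whatever the dynamics, all but a fraction $\delta$ of initial states contain a set of bits whose CLD is at least of order $J/\sqrt{n(m+\ln(1/\delta))}$. The dependence on $n$ and $m$ is optimal, as is the constant in the exponent of the underlying Gaussian tail bound. For deterministic dynamics and large $n$, I find the exact worst-case fraction of states in a basin whose CLD stays below any given multiple of $1/\sqrt n$. I also give an algorithm that locates high-leverage bits with polynomially many runs of a black-box simulator. Finally, CLD is not unbounded, as originally stated: under uniform scrambling its largest value is $\frac32-\frac34\log_2 3\approx0.311$.
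\end{abstract}

\maketitle

Can meaning hide? A genome or a trained neural network may decide the fate of the system around it, even though no single one of its bits makes any difference. The theory of \citet{shannon1948} counts such bits but does not say which of them matter. \citet{kolchinsky2018} answered with an intervention: scramble some information, and call it semantic if the viability of its owner suffers. Their approach has since been applied to models such as foraging agents \citep{sowinski2023}. \citet{bartlett2024} removed the reference to viability. His causal leverage density (CLD) is
\[
\chi_{LD}=\frac{\JS(p\,\|\,\hat p)}{\Omega_{scr}},
\]
where $p$ and $\hat p$ are the distributions of the system's future without and with the intervention, $\JS$ is the Jensen--Shannon divergence, and $\Omega_{scr}$ is the number of bits scrambled. A related ratio for infinitesimal perturbations was studied by \citet{auconi2021}, and \citet{luvalle2026} have recently used the divergence caused by single bit flips in a study of agency.

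In these approaches the investigator chooses what to perturb. Bartlett suggested that one might instead optimise over that choice, and left the matter for future work. This raises two questions. Must a system contain a part whose CLD is much higher than that of the whole? If so, can it be found without trying all $2^n$ subsets of $n$ bits?

For example, imagine a colony of $n$ cells that forms spores if a majority of them are signalling. The margin is typically about $\sqrt n$, so a survey of single-cell perturbations usually finds nothing. Scrambling every cell changes the decision half of the time, for a CLD of order $1/n$. But scrambling a few times $\sqrt n$ cells on the winning side overturns the decision, for a CLD of order $1/\sqrt n$. I will show that a gain of this order is available in every deterministic system, and determine how much of it survives in stochastic ones.

The square root is familiar from concentration of measure. By the isoperimetric theorem of \citet{harper1966}, most bit strings can be moved into any large set by $O(\sqrt n)$ deliberate flips. There are sequential versions of this fact \citep{lichtenstein1989,kalai2018} and efficient ones \citep{mahloujifar2019,etesami2020}. However, these results let the intervener choose the new values. A scramble produces random values, and hits a prescribed pattern on $k$ bits with probability only $2^{-k}$. The closest result about erasures that I know is that of \citet{barjoseph1998} (see also \citealp{goldwasser2015}). They show that hiding about $\sqrt n$ inputs of a coin-flipping game, up to logarithmic factors, can force \emph{some} outcome. This leaves open that all the states already producing that outcome are immune to erasure, and it does not treat distributions over many outcomes.

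Let us now formalise the problem. The information-bearing subsystem is a register with state $x\in\{-1,1\}^n$, and $\mu$ is the uniform measure on these states. After a time $\tau$ we record an outcome. This may be the final point in phase space, a coarse-graining of it, or a whole discretised trajectory. Its distribution is $p_x$. I assume nothing about the map $x\mapsto p_x$ except that each $p_x$ is supported on at most $m$ outcomes, and I call $m$ the \emph{branching number}. Different states may lead to entirely different outcomes. In particular, deterministic dynamics has $m=1$ however large its phase space is.

To scramble a set $A$ of bits is to replace them by independent fair bits. This spreads the state uniformly over a subcube of dimension $|A|$ through $x$. Write $p_{x,A}$ for the average of $p_z$ over that subcube, and $\bar p$ for the average over all states. Define
\[
\chi(x,A)=\frac{\JS(p_x\|p_{x,A})}{|A|},\qquad
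\chi^*(x)=\max_{A\ne\emptyset}\chi(x,A),\qquad
J(x)=\JS(p_x\|\bar p).
\]
Thus $\chi^*$ is the optimised CLD and $J$ is the total leverage of the register. Their ratio
\[
N(x)=J(x)/\chi^*(x)\le n
\]
is the effective number of bits over which that leverage is diluted (put $N=0$ if $J=0$). Bartlett describes the intervened state as a single point $\hat x$, so one could instead average $\JS(p_x\|p_{\hat x})$ over the scramble. By convexity this can only increase $\chi$, so every lower bound on CLD below holds for that reading too.

We need a few standard facts. For non-negative vectors $a,b$, let
\begin{gather*}
\JS(a\|b)=\sum_y\phi(a_y,b_y),\qquad
\phi(u,v)=\frac u2\log_2\frac{2u}{u+v}+\frac v2\log_2\frac{2v}{u+v},\\
\Delta(a,b)=\sum_y\frac{(a_y-b_y)^2}{a_y+b_y},
\end{gather*}
with $0\log0=0/0=0$. The divergence is jointly convex, and it cannot increase when the same channel is applied to both arguments (data processing). It is at most $1$ for probability vectors \citep{lin1991}. Its square root $\rho=\sqrt{\JS}$ is a metric on non-negative vectors, because $\sqrt\phi$ is a metric on $[0,\infty)$ \citep{endres2003}. Term by term we have $\Delta/4\le\JS\le\Delta/2$ \citep{topsoe2000}, and also $\|\sqrt a-\sqrt b\|_2^2\le\Delta\le2\|\sqrt a-\sqrt b\|_2^2$. Hence
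\begin{equation}\label{compare}
\tfrac12\|\sqrt a-\sqrt b\|_2\le\rho(a,b)\le\|\sqrt a-\sqrt b\|_2,
\qquad \JS(a\|b)\le\tfrac12\|a-b\|_1 .
\end{equation}
The divergence between a certain outcome and a distribution that avoids it with probability $u$ is
\[
j(u)=\phi(1,1-u)+u/2 .
\]
This function increases continuously and strictly from $j(0)=0$ to $j(1)=1$, and $j(u)\sim u/2$ as $u\to0$. Lastly, two sets of states that each have measure at least $\beta$ contain points that differ in at most $\sqrt{2n\ln(1/\beta)}$ bits \citep{marton1996}.

The upper end of the range of CLD is elementary. Since $\JS\le1$, it cannot be unbounded when whole bits are scrambled, and the exact ceiling is as follows.

\begin{proposition}\label{ceiling}
For every system, $\chi(x,A)\le j(1/2)=\frac32-\frac34\log_23$, and this value is attained.
\end{proposition}

\begin{proof}
A scramble of $k$ bits changes the state with probability $1-2^{-k}$. By data processing $\chi\le j(1-2^{-k})/k$, with equality when the outcome is the state itself. For $k=1,2,3$ the bound is $0.311\ldots$, $0.274\ldots$ and $0.238\ldots$, and for $k\ge4$ it is at most $1/4$.
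\end{proof}

The main result concerns the lower end.

\begin{theorem}[Square-root law]\label{main}
For each $\varepsilon\in(0,1)$ there is a constant $C_\varepsilon$ such that every system with $n$ bits and branching number $m$ satisfies
\[
\mu\{x:N(x)\ge L\}\le\exp\Big(C_\varepsilon m-(1-\varepsilon)\frac{L^2}{2n}\Big)
\qquad\text{for all }L>0 .
\]
In particular, for all but a fraction $\delta$ of initial states,
\[
\chi^*(x)\ \ge\ J(x)\,\sqrt{\frac{1-\varepsilon}{2n\,\big(C_\varepsilon m+\ln(1/\delta)\big)}}\, .
\]
\end{theorem}

The proof rests on two lemmas. The first adapts the threshold tampering rule of \citet{kalai2018} and \citet{mahloujifar2019}. The difference is that a selected bit stays averaged out, so its new value is never chosen or even seen.

Let $f$ be a real function of the state, let $f_A(x)$ be its average when $A$ is scrambled, and fix a price $\lambda>0$ per bit. The following \emph{sweep} starts from the whole cube and $A=\emptyset$, and visits $i=1,\dots,n$ in turn. Let $d_i$ be the average of $z_if(z)$ over the current subcube. Fixing $z_i=x_i$ would change the average of $f$ by $x_id_i$. Let $\hat d_i$ be an estimate of $d_i$ that depends only on $x_1,\dots,x_{i-1}$ and on randomness independent of $x$. If $x_i\hat d_i<-\lambda$, add $i$ to $A$ and leave $z_i$ free. Otherwise fix $z_i=x_i$.

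\begin{lemma}\label{sweep}
For uniformly random $x$, the sweep returns a set $A$ with
\[
f_A(x)-\lambda|A|\ \ge\ \E_\mu f+S-\sum_i|\hat d_i-d_i|,
\]
where $S$ is a random variable satisfying $\Pr(S\le-\theta)\le\exp(-\theta^2/(2n\lambda^2))$ for all $\theta>0$.
\end{lemma}

\begin{proof}
Let $c_i$ be $d_i$ truncated to $[-\lambda,\lambda]$, and put $S=\sum_ix_ic_i$. Consider the average of $f$ over the current subcube, minus $\lambda|A|$. This quantity starts at $\E_\mu f$ and ends at $f_A(x)-\lambda|A|$. At step $i$ it changes by $x_id_i$ or by $-\lambda$, and the sweep picks the larger up to an error $|\hat d_i-d_i|$. Since $\max(x_id_i,-\lambda)\ge x_ic_i$, the inequality follows. Given the auxiliary randomness, $c_i$ depends only on $x_1,\dots,x_{i-1}$. So $S$ is a sum of martingale differences bounded by $\lambda$, and the Azuma--Hoeffding inequality gives the tail bound.
\end{proof}

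The second lemma removes the size of the phase space from the problem. If $h$ maps outcomes to bins, write $hp$ for the distribution of the bin under $p$.

\begin{lemma}\label{hash}
Let $0<\eta\le1/4$, and let $p,q$ be distributions with $p$ supported on at most $m$ outcomes. Let $h$ assign the outcomes independently and uniformly to $M\ge2m/\eta^2$ bins. With probability at least $1/2$,
\[
\rho(hp,hq)\ge(1-2\eta)\,\rho(p,q).
\]
\end{lemma}

\begin{proof}
Let $U$ be the support of $p$. Call an outcome \emph{spoilt} if it shares a bin with a different outcome that lies in $U$. This has probability at most $m/M$. Let $T$ be the sum of $\phi(p_y,q_y)$ over spoilt $y$. By Markov's inequality, $T\le\eta^2\JS(p\|q)$ with probability at least $1/2$.

Obtain $q'$ from $q$ by deleting the mass of the spoilt outcomes outside $U$. As $\phi(0,v)=v/2$, the deleted mass is at most $2T$, so $\JS(hq'\|hq)\le T$ by \eqref{compare}. After the deletion, each unspoilt outcome in $U$ has a bin to itself. The unspoilt outcomes outside $U$ lie in bins where $hp$ vanishes, and $\phi(0,\cdot)$ is additive. Hence $\JS(hp\|hq')\ge\JS(p\|q)-T$. When $T\le\eta^2\JS(p\|q)$, the triangle inequality gives
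\[
\rho(hp,hq)\ge\big(\sqrt{1-\eta^2}-\eta\big)\rho(p,q)\ge(1-2\eta)\rho(p,q).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $0<\eta\le1/4$. Let $G=\{x:N(x)\ge L\}$, and assume that $\beta=\mu(G)>0$. Put $r(x)=\rho(p_x,\bar p)$, which is positive on $G$. By the definition of $N$,
\begin{equation}\label{robust}
\rho(p_x,p_{x,A})\le r(x)\sqrt{|A|/L}\qquad\text{for all }x\in G\text{ and all }A.
\end{equation}
Suppose first that the system has at most $M$ outcomes in total. I claim that
\begin{equation}\label{finite}
\beta\le3\Big(\frac9{\eta^2}\Big)^{M}e^{-\kappa L^2/(2n)},\qquad
\kappa=\min\Big\{(1-\eta)^4,\ \frac{(1-\eta-\eta^2)^2}{(1+\eta)^6}\Big\}.
\end{equation}
This is immediate if $\sqrt{2n\ln(3/\beta)}\ge(1-\eta)^2L$, so assume the opposite.

We first show that $r$ has a single scale on a large part of $G$. Let $a$ be the least value with $\mu(G\cap\{r\le a\})\ge\beta/3$, and $b$ the greatest value with $\mu(G\cap\{r\ge b\})\ge\beta/3$. Then $G_0=G\cap\{a\le r\le b\}$ also has measure at least $\beta/3$. By concentration there are $x,x'\in G$, with $r(x)\le a$ and $r(x')\ge b$, that differ on a set $A$ of at most $(1-\eta)^2L$ bits. Erasing $A$ makes these two states identical, a device familiar from the coin-flipping arguments cited above. So $p_{x,A}=p_{x',A}$, and \eqref{robust} gives
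\[
r(x')-r(x)\le\rho(p_x,p_{x'})\le(1-\eta)\big(r(x)+r(x')\big).
\]
Therefore $b\le2a/\eta$.

Next we find many states with nearly the same future. By \eqref{compare}, the vectors $\sqrt{p_x}$ with $x\in G_0$ lie in a Euclidean ball of radius $4a/\eta$ in $\mathbb R^M$. Comparing volumes, a maximal $\eta a$-separated subset of them has at most $(1+8/\eta^2)^M\le(9/\eta^2)^M$ elements. So there are $x_0\in G_0$ and $G_1\subseteq G_0$ such that, with $r_0=r(x_0)\ge a$,
\[
\mu(G_1)\ge\frac\beta3\Big(\frac{\eta^2}9\Big)^{M},\qquad
\rho(p_x,p_{x_0})\le\eta r_0\quad\text{for all }x\in G_1 .
\]
On $G_1$ we have $r(x)\le(1+\eta)r_0$. Combine this with \eqref{robust} and the inequality $(u+v)^2\le(1+1/\eta)u^2+(1+\eta)v^2$. For all $x\in G_1$ and all $A$ we obtain
\begin{equation}\label{linear}
\JS(p_{x_0}\|p_{x,A})\le\eta(1+\eta)r_0^2+\lambda|A|,\qquad
\lambda=\frac{(1+\eta)^3r_0^2}{L}.
\end{equation}

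Now discard the outcomes that never occur, so that $\bar p$ is strictly positive. Let $W$ be the affine function tangent at $\bar p$ to the convex function $q\mapsto\JS(p_{x_0}\|q)$, and put $f(z)=W(p_z)$. Then $\E_\mu f=r_0^2$ and $f_A(x)=W(p_{x,A})\le\JS(p_{x_0}\|p_{x,A})$. Apply Lemma \ref{sweep} with $\hat d_i=d_i$. By \eqref{linear}, every $x\in G_1$ has $S\le-(1-\eta-\eta^2)r_0^2$. Hence $\mu(G_1)\le e^{-\kappa L^2/(2n)}$, which proves \eqref{finite}.

For a general system take $M=\lceil2m/\eta^2\rceil$. By Lemma \ref{hash} and averaging, some map $h$ satisfies $\rho(hp_x,h\bar p)\ge(1-2\eta)r(x)$ on at least half of $G$. Passing to the system $x\mapsto hp_x$ cannot increase $\chi^*$, so the new system has $N\ge(1-2\eta)^2L$ on that half. Applying \eqref{finite} to it gives
\[
\beta\le6\Big(\frac9{\eta^2}\Big)^{M}\exp\Big(-(1-2\eta)^4\kappa\,\frac{L^2}{2n}\Big).
\]
Taking $\eta$ to be a small constant multiple of $\varepsilon$ proves the theorem, with $C_\varepsilon=O(\varepsilon^{-2}\ln(2/\varepsilon))$.
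\end{proof}

The initial state need not be uniformly distributed. Theorem \ref{main} with $\varepsilon=1/2$ gives $\E_\mu e^{N^2/(8n)}\le1+e^{C_{1/2}m}$. Let $\nu$ be any ensemble of initial states with entropy $n-d$ bits. The Gibbs variational inequality states that $\E_\nu g\le d\ln2+\ln\E_\mu e^g$ for every $g$. Hence
\begin{equation}\label{ensemble}
\E_\nu N^2\le Cn(m+d)
\end{equation}
for an absolute constant $C$.

At this stage we have a universal lower bound, and we can ask which systems come closest to it. For deterministic dynamics there is an exact answer. Call the set of states that lead to a given outcome its \emph{basin}. Let $Z$ be a standard normal variable, write $v_+=\max(v,0)$, and put $\psi(v)=j^{-1}(\min(v,1))$.

\begin{theorem}[Exact deterministic profile]\label{exact}
Fix $\pi\in(0,1)$ and $\ell>0$, and let $t$ be the unique real solution of
\begin{equation}\label{profile}
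\E\,\psi\big(\ell(t-Z)_+\big)=1-\pi .
\end{equation}
For any sequence of deterministic systems on $n$ bits, with basins $B_n$ such that $\mu(B_n)\to\pi$,
\[
\limsup_{n\to\infty}\ \mu\{x\in B_n:\chi^*(x)\le\ell/\sqrt n\}\ \le\ \Pr(Z>t).
\]
For some sequence of systems with two outcomes, the limit exists and equals $\Pr(Z>t)$.
\end{theorem}

Equation \eqref{profile} has a unique solution because its left side increases continuously and strictly from $0$ to $1$. The proof needs a counterpart of Harper's theorem for subcubes. Let $F_n(s)$ be the probability of at most $s$ heads in $n$ fair tosses when $s$ is an integer, and interpolate linearly in between. Then $F_n(s)=\frac12(F_{n-1}(s-1)+F_{n-1}(s))$ for all real $s$.

\begin{lemma}\label{partition}
Let $G$ be a non-empty set of states with $\mu(G)\ge F_n(s)$. The cube can be partitioned into subcubes, each containing exactly one point of $G$, so that the dimension $K$ of the cell containing a uniformly random state satisfies
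\[
\Pr(K>k+c)\le1-F_{n-k}(s)+2^{-c}
\]
for all integers $0\le k\le n$ and $c\ge0$.
\end{lemma}

\begin{proof}
Build a complete binary tree of subcubes, of depth $n$, whose root is the whole cube. Split each node along a free coordinate that divides its points of $G$ most evenly. For $0\le i\le n$ define $b_{n,i}$ on $[0,1]$ by $b_{n,i}(F_n(u))=F_i(u)$, which is consistent for all real $u$. This function is piecewise linear, with successive slopes $2^{n-i}\binom il/\binom nl$ for $l=0,\dots,n$. These slopes are non-negative and non-increasing, so $b_{n,i}$ is non-decreasing and concave.

I claim that for any $G$, possibly empty, at least a fraction $b_{n,i}(\mu(G))$ of the nodes at depth $i$ meet $G$. This is clear for $i=0$. For $i\ge1$ write $\mu(G)=F_n(u)$, and relabel each coordinate so that at most half of $G$ has the value $-1$ there. The total number of entries $-1$ in the points of $G$ is at least the total for the $|G|$ strings with fewest such entries. Since $l\binom nl=n\binom{n-1}{l-1}$, that total is $n2^{n-1}F_{n-1}(u-1)$. So in the most even split, $G$ has density at least $F_{n-1}(u-1)$ in both halves. The two densities average to $F_n(u)$, so both lie in $[F_{n-1}(u-1),F_{n-1}(u)]$. By induction and the concavity of $b_{n-1,i-1}$, the fraction of nodes meeting $G$ is at least
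\[
\tfrac12\big(F_{i-1}(u-1)+F_{i-1}(u)\big)=F_i(u),
\]
which proves the claim.

If a node contains two or more points of $G$, both of its children meet $G$. So every path from the root reaches a first node that contains exactly one point of $G$. Take these nodes as the cells. By the claim, the node at depth $n-k$ containing a random state $z$ misses $G$ with probability at most $1-F_{n-k}(s)$. If that node meets $G$ and $K>k+c$, then $z$ agrees with the point of $G$ in its cell through more than $c$ further splits. Given the cell, this has probability at most $2^{-c}$.
\end{proof}

In the language of \citet{bhaskar2021}, the claim in this proof is a lower bound on the thicket shatter function of $G$. Partitions of this kind also underlie the randomized Littlestone dimension of \citet{filmus2023}.

\begin{proof}[Proof of Theorem \ref{exact}]
Let $G_n=\{x\in B_n:\chi^*(x)\le\ell/\sqrt n\}$. If the upper bound fails, choose $t'<t$ with $\limsup\mu(G_n)>\Pr(Z>t')$, and put $s=\lfloor(n-t'\sqrt n)/2\rfloor$. By the central limit theorem, $\mu(G_n)\ge F_n(s)$ along a subsequence, and we apply Lemma \ref{partition} along it.

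A cell of dimension $k$ is the result of scrambling $k$ bits of a point of $G_n$. So at most a fraction $\psi(\ell k/\sqrt n)$ of the cell lies outside $B_n$. Summing over cells,
\begin{equation}\label{cells}
1-\mu(B_n)\le\E\,\psi(\ell K/\sqrt n)=\int_0^1\Pr\big(\ell K/\sqrt n>j(v)\big)\,dv .
\end{equation}
For fixed $u>0$, take $c=\lfloor n^{1/4}\rfloor$ and $k=\lfloor u\sqrt n\rfloor-c$ in the lemma. Then $F_{n-k}(s)\to\Pr(Z\le u-t')$, and so
\[
\limsup\Pr(K>u\sqrt n)\le\Pr(t'-Z>u).
\]
The reverse Fatou lemma applied to \eqref{cells} gives $1-\pi\le\E\psi(\ell(t'-Z)_+)$. This contradicts \eqref{profile}, because $t'<t$.

To attain the bound, let $\sigma(z)=n^{-1/2}\sum_iz_i$ and $q(z)=\psi(\ell(t-\sigma(z))_+)$. Place each state $z$ outside $B_n$ independently with probability $q(z)$. Consider a subcube of dimension $k\ge n^{1/4}$. By Hoeffding's inequality, the fraction of it outside $B_n$ is within $1/n$ of its average of $q$, except with probability $2\exp(-2^{k+1}/n^2)$. There are only $3^n$ subcubes, so for large $n$ we can fix a set $B_n$ for which this holds on all those of dimension at least $n^{1/4}$. The outcome of the system is whether the state lies in $B_n$. By \eqref{profile} and the central limit theorem, $\mu(B_n)\to\pi$.

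Fix $\gamma>0$ and let $\sigma(x)\ge t+\gamma$, so that $x\in B_n$. Scramble any $k$ bits of $x$. If $k<\gamma\sqrt n/2$, then $\sigma>t$ throughout the subcube and $\chi=0$. If $k\ge\sqrt n/\ell$, then $\chi\le1/k\le\ell/\sqrt n$. In the remaining range, $\sigma$ has mean at least $t+\gamma-k/\sqrt n$ on the subcube, and variance $k/n=o(1)$. By Chebyshev's inequality, the outcome changes with probability at most $\psi(\ell(k/\sqrt n-\gamma/2))+o(1)$, uniformly in $x$ and in the scrambled set. As $j$ is uniformly continuous, the divergence is at most $\ell(k/\sqrt n-\gamma/2)+o(1)$. This is below $\ell k/\sqrt n$ for large $n$. Hence $x\in G_n$, and $\liminf\mu(G_n)\ge\Pr(Z>t+\gamma)$ for every $\gamma>0$.
\end{proof}

Note that the voting colony is not the worst case. Suppose that it has margin $\sigma\sqrt n$ with $\sigma>0$ fixed. Scrambling $(1+\varepsilon)\sigma\sqrt n$ winning votes reverses the decision with probability tending to one. By Hoeffding's inequality, scrambling at most $(1-\varepsilon)\sigma\sqrt n$ votes does so with probability exponentially small in $\sqrt n$. Thus $\chi^*\sim1/(\sigma\sqrt n)$, and the measure in Theorem \ref{exact} tends to $\Pr(Z>1/\ell)$. But the left side of \eqref{profile} exceeds $1/2$ at $t=1/\ell$, so for $\pi=1/2$ the solution has $t<1/\ell$. The extremal system replaces the sharp boundary of the vote by a graded zone in which the two basins are finely mixed.

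We can now check that neither term in the exponent of Theorem \ref{main} can be improved.

\begin{proposition}\label{sharp}
\textup{(a)} For each $t>0$ there are deterministic systems with
\[
\liminf_{n\to\infty}\mu\{N\ge t\sqrt n\}\ge\Pr(Z>t).
\]
\textup{(b)} For each even $m$ with $2\le m\le2n$ there is a system with branching number $m$ such that $\chi^*\le2/\sqrt{mn}$ at every state, while $J\ge1/64$ at all but a fraction $e^{-m/64}$ of states.
\end{proposition}

\begin{proof}
(a) For given $\ell$, define $\pi$ by \eqref{profile} and take the extremal systems of Theorem \ref{exact}. On $G_n$ they have $N\ge(j(1-\pi)-o(1))\sqrt n/\ell$. Near zero, $j(u)\sim u/2$ and $\psi(v)\sim2v$. Fatou's lemma therefore gives
\[
\liminf_{\ell\to0}\,j(1-\pi)/\ell\ge\E(t-Z)_+>t ,
\]
so any sufficiently small $\ell$ will do.

(b) Take $k=m/2$ disjoint blocks of $b=\lfloor n/k\rfloor\ge n/m$ bits. Let $\sigma_i$ be the sum of block $i$ divided by $\sqrt b$, and let $c_i$ be $\sigma_i$ truncated to $[-1,1]$. The outcome is $(i,\pm)$ with probability $(1\pm c_i)/(2k)$. Changing one bit moves $p_x$ by at most $2/(k\sqrt b)$ in the $1$-norm, so \eqref{compare} gives $\chi^*\le1/(k\sqrt b)\le2/\sqrt{mn}$. By symmetry $\bar p$ is uniform, and hence $J\ge\Delta(p_x,\bar p)/4\ge\frac1{8k}\sum_ic_i^2$. The $c_i^2$ are independent, lie in $[0,1]$, and satisfy $\E c_i^2\ge\E(\sigma_i^2-\sigma_i^4/4)\ge1/4$. By Hoeffding's inequality, their average falls below $1/8$ with probability at most $e^{-k/32}$.
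\end{proof}

Since $\ln\Pr(Z>t)\sim-t^2/2$, part (a) shows that the constant in $L^2/(2n)$ is optimal. In part (b) the states with $J\ge1/64$ have $N\ge\sqrt{mn}/128$, so the term linear in $m$ is necessary. Noise can therefore dilute leverage further than any deterministic rule can. To dilute it over a fixed fraction of the register at typical states, the branching number must be at least of order $n$.

In practice we rarely know the distributions $p_x$, and we cannot search all subsets of bits. Often, however, we have a simulator, which accepts an initial state $z$ and returns one sample from $p_z$. This is enough.

\begin{theorem}[Discovery]\label{algorithm}
There are an absolute constant $c>0$ and a randomised algorithm with the following property. It is given $x$, $m$, $\delta\in(0,1/2]$ and $J_0\in(0,1]$. It makes $O\big(J_0^{-2}(m+n^3\ln(n/\delta))\big)$ calls to the simulator, does polynomially much further work, and returns a set $A$. With probability at least $1-\delta$, over a uniform $x$ and the randomness of the algorithm, either $J(x)<J_0$ or
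\[
\JS(p_x\|p_{x,A})\ge c\,J(x)\Big(1+\frac{|A|}{\sqrt{n\Lambda}}\Big),
\qquad \Lambda=m+\ln\frac1\delta+\ln\ln\frac4{J_0}.
\]
\end{theorem}

The returned set thus carries a constant share of the total leverage and has CLD at least $cJ/\sqrt{n\Lambda}$. Because $\JS\le1$, it contains at most $\sqrt{n\Lambda}/(cJ)$ bits.

\begin{proof}
We learn a test function that separates $p_x$ from $\bar p$, and then run the sweep on it. Lemma \ref{sweep} requires a function that is independent of $x$, so we round ours to one of few possibilities and take a union bound. Only the case $J(x)\ge J_0$ matters.

Draw $k=\lceil\log_2(4/\delta)\rceil$ independent random maps $h$ into $M=32m$ bins, assigning each outcome its bins when it is first seen. By Lemma \ref{hash} with $\eta=1/4$ and by \eqref{compare}, one of them has $\|\sqrt{hp_x}-\sqrt{h\bar p}\|_2\ge\sqrt{J(x)}/2$, except with probability $\delta/4$.

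Form empirical estimates $\hat P_h$ of $hp_x$ from runs started at $x$, and $\hat Q_h$ of $h\bar p$ from runs started at fresh uniform states. Put $\alpha=\sqrt{J_0}/600$. By Hoeffding's inequality and a union bound over sets of bins, $O((M+\ln(k/\delta))/\alpha^4)$ runs make all $2k$ estimates accurate to $\alpha^2$ in the $1$-norm, except with probability $\delta/4$. Their square roots are then accurate to $\alpha$ in the $2$-norm.

Choose the $h$ that maximises $\hat H=\|\hat P_h^{1/2}-\hat Q_h^{1/2}\|_2$. Write $P=hp_x$ and $Q=h\bar p$, with estimates $\hat P$ and $\hat Q$. On the events above, $\hat H\ge\sqrt{J(x)}/3$. (If $\hat H<\sqrt{J_0}/3$, the algorithm stops and returns any set.) Let $s$ be the integer power of two with $s\le\hat H<2s$. Then $\sqrt{J(x)}/6\le s\le1$ and $\alpha\le s/100$. Round each coordinate of $\hat P^{1/2}-\hat Q^{1/2}$ upwards to a multiple of $s/(20\sqrt M)$, and call the result $v$. Define, coordinate by coordinate,
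\[
\tilde P=(\hat Q^{1/2}+v)^2,\qquad
g=\frac{\hat Q-\tilde P}{\hat Q+\tilde P},\qquad
g^*=\frac{Q-P}{Q+P}.
\]
We have $\|\tilde P^{1/2}-P^{1/2}\|_2\le0.06s$ and $\|\hat Q^{1/2}-Q^{1/2}\|_2\le0.01s$.

Let $\omega_y$ and $\tilde\omega_y$ be the polar angles of the plane vectors $(P_y^{1/2},Q_y^{1/2})$ and $(\tilde P_y^{1/2},\hat Q_y^{1/2})$, giving a zero vector the angle $45^\circ$. Then
\[
|g_y-g^*_y|=|\cos2\omega_y-\cos2\tilde\omega_y|\le2|\sin(\omega_y-\tilde\omega_y)| .
\]
Also, $(P_y+Q_y)^{1/2}|\sin(\omega_y-\tilde\omega_y)|$ is at most the distance between the two vectors. Therefore
\begin{equation}\label{error}
\sum_y(P_y+Q_y)(g_y-g^*_y)^2\le4(0.06^2+0.01^2)s^2<0.02s^2 .
\end{equation}
Consider the affine function
\[
W(q)=\sum_y\big[2g_y(q_y-P_y)-g_y^2(q_y+P_y)\big].
\]
Completing the square shows that $W(q)\le\Delta(P,q)$ for every distribution $q$, and that $\Delta(P,Q)-W(Q)$ is the left side of \eqref{error}. Since $\Delta(P,Q)\ge(\hat H-2\alpha)^2\ge(0.98s)^2$, we get $W(Q)\ge0.9s^2$.

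Let $R\le1+\log_2(6/\sqrt{J_0})$ be the number of possible values of $s$. Put
\[
\Lambda'=6M+\ln\frac{4kR}{\delta}=O(\Lambda),\qquad
\theta=\frac{s^2}4,\qquad
\lambda=\frac{\theta}{\sqrt{2n\Lambda'}} .
\]
Run the sweep with price $\lambda$ on $f(z)=\sum_y(hp_z)_y(2g_y-g_y^2)$, and return its set $A$. One simulator call from a random point of the current subcube gives an unbiased estimate of $d_i$ that lies in $[-3,3]$. So $O(n^2J_0^{-2}\ln(n/\delta))$ fresh calls per step ensure that $\sum_i|\hat d_i-d_i|\le s^2/4$, except with probability $\delta/4$.

It remains to control $S$. Condition on the $k$ maps, on the estimates $\hat Q_h$, and on the random numbers reserved for the sweep and its simulator calls. All of these are independent of $x$. The pair $(f,\lambda)$ is then determined by the triple $(h,s,v)$. In units of the rounding step, $v$ is an integer vector with $2$-norm at most $41\sqrt M$, and hence $1$-norm at most $41M$. There are at most $2^M\binom{42M}{M}\le e^{6M}$ such vectors. For each fixed triple the sweep is defined for every $x$, and Lemma \ref{sweep} gives $\Pr(S\le-\theta)\le e^{-\Lambda'}$. By a union bound over the at most $kRe^{6M}$ triples, the one actually used has $S>-\theta$, except with probability $\delta/4$.

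Outside the four exceptional events, Lemma \ref{sweep} and data processing give
\begin{align*}
4\JS(p_x\|p_{x,A})&\ge\Delta(P,hp_{x,A})\ge W(hp_{x,A})\\
&=W(Q)+f_A(x)-\E_\mu f\ \ge\ 0.4s^2+\lambda|A| .
\end{align*}
Since $s^2\ge J(x)/36$, the theorem follows.
\end{proof}

These results have limits. They concern binary registers scrambled to fair bits, and the exact profile covers only deterministic dynamics. The algorithm meets the universal guarantee up to constants and the $\ln\ln$ term, but it need not find the best set in a particular system. The time scale $\tau$ is still chosen by the investigator, although the bounds hold for every choice. Exceptional states also cannot be avoided. A unanimous colony is unmoved by scrambling fewer than half of its cells, so its optimised CLD is of order $1/n$.

That last example bears on evolution and machine learning, since both select atypical states. Inequality \eqref{ensemble} says what such selection must achieve. If an ensemble of genomes or network weights dilutes its leverage over $L$ bits in root mean square, then $m+d\ge L^2/(Cn)$. To spread its meaning much more thinly than the square-root law allows, an ensemble must either face futures that branch widely or give up a corresponding amount of its own entropy.

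\vspace{10mm}
\end{document}
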